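# On the Decision Problem for Quantifier Patterns in First-Order Intuitionistic Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify fragments of intuitionistic first-order logic by the sequences of positive and negative quantifiers that may be nested in a formula. This refines the Mints hierarchy as prefix classes refine the classical alternation hierarchy. For every such fragment, with or without function symbols, equality and disjunction, we determine whether provability is decidable. There are five maximal decidable classes and six minimal undecidable ones. Two of the decidable classes are new counterparts of the classical Ackermann class, and both are Tower-complete.

## 1. Introduction

Proof search in a constructive proof assistant meets two kinds of quantifiers. The *positive* ones are removed by introducing a fresh variable, and the *negative* ones by guessing a term. A complete and terminating tactic must restrict how the two kinds interact, and one would like to know exactly which restrictions suffice.

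For classical logic the answer is the classification of prefix classes, presented by Börger, Grädel and Gurevich [1]. It cannot be transferred directly, because intuitionistic formulas need not have prenex forms. The sign of a quantifier, however, is defined for every formula. Building on work of Mints [11], Schubert, Urzyczyn and Zdanowski [19] studied the classes $\Sigma_n$ and $\Pi_n$ obtained by counting alternations of signs. The class $\Pi_1$, with positive quantifiers only, is decidable [11, 5] and co-2-NEXPTIME-hard [18]. The class $\Sigma_1$, with negative quantifiers only, is EXPSPACE-complete, and $\Delta_2$ is undecidable [19].

Counting alternations is too coarse to locate the border of decidability. The classical decidable classes of Ackermann and Gödel, for example, bound the *number* of quantifiers of one kind. We therefore record the whole sequence of signs, $\oplus$ or $\ominus$, along every chain of nested quantifiers. A *pattern* is a set of permitted sequences, closed under deleting letters.

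Earlier classifications concern formulas of special shapes. Orevkov [14] classified pseudoprenex formulas without function symbols and equality; see also his undecidable classes in [13]. Prenex formulas with equality are treated in [3]. Along other axes, undecidability is known for monadic predicates [9], for two variables [7], and for both restrictions together [16].

We solve the decision problem for all patterns. The main results are the following.

**A.** Provability of formulas of pattern $W$ is decidable if and only if $W$ is contained in one of the sets in the appropriate cell of this table.

| Language | No negative disjunction | Unrestricted disjunction |
|---|---|---|
| No function symbols, with or without equality | $\ominus^*$, or $\oplus^*\cup\ominus\oplus^*$ | $\ominus^*$, or $\oplus^*\cup\{\ominus\}$ |
| Function symbols, no equality | $\oplus^*\cup\ominus\oplus^*$ | $\oplus^*$ |
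| Function symbols and equality | $\oplus^*$ | $\oplus^*$ |

**B.** The two decidable classes of pattern $\oplus^*\cup\ominus\oplus^*$ are Tower-complete.

**C.** With disjunction, $\Sigma_1$ is EXPSPACE-complete already for monadic predicates, as conjectured in [19].

Constants are allowed throughout. Decidability in A holds for arbitrary predicates and for all connectives that the column permits. Undecidability needs only a fixed finite set of monadic predicates, one function symbol in the last two rows, and the connectives $\forall,\to$ (with $\vee$ in the right column).

The decidability of $\oplus^*$ is essentially Mints' theorem, and that of $\ominus^*$ comes from [19]. We only check that equality does no harm. The pattern $\oplus^*\cup\{\ominus\}$ reduces easily to $\oplus^*$. The main new ingredients are the decidability of $\oplus^*\cup\ominus\oplus^*$ and the undecidability results which show that no decidable class can be enlarged.

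The pattern $\ominus\oplus^*$ corresponds to the satisfiability prefix $\forall\exists^*$. Proofs may then create trees of eigenvariables of unbounded depth, so Mints' argument does not apply. We show that a subtree communicates with the rest of a proof through boundedly many atoms. Without negative disjunction only finitely many messages are possible, and they can be computed in advance. With disjunction there are infinitely many, enough to run a counter machine. The table also shows that the classical decidable classes of Gödel, Rabin and Shelah [1] have no decidable counterparts here.

We use several known techniques. Our encoding of binary relations by monadic ones goes back to Kripke [8], and the way we generate fresh variables in Section 4.1 is taken from [19]. Representing counters by propositional formulas is a method of Shehtman and Chagrov, see [2]. A non-periodic substitution related to ours appears in [6]. Nested binary counters are due to Stockmeyer [21]. The decision procedure combines Maehara's interpolation method (see [22], and [15] for fragments) with Diego's theorem [4, 23] and the factorization of one-variable terms (cf. [20]).

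Section 2 fixes the terminology. Section 3 describes the machines that are encoded in Section 4 to prove undecidability. Section 5 treats the decidable classes with disjunction, and Section 6 the Ackermann pattern. Section 7 assembles the classification.

## 2. Preliminaries

Formulas are built from atoms and $\bot$ by $\wedge,\vee,\to,\forall,\exists$. A *function symbol* has positive arity. Free variables of an input formula are regarded as constants, and we assume that there is at least one constant. Nullary predicates count as monadic, since $p$ can be replaced by $P(c)$.

We write $\top$ for a formula $\alpha\to\alpha$. For a list $\Lambda=\lambda_1,\dots,\lambda_k$, the notation $\Lambda\to\alpha$ means $\lambda_1\to\cdots\to\lambda_k\to\alpha$. In a list, $\alpha\leftrightarrow\beta$ stands for two implications. For a set $T$ of terms we put $\alpha(T)=\{\alpha(t)\mid t\in T\}$.

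We use the cut-free sequent calculus G3i [22]. Antecedents are sets, and left rules keep their principal formulas in the premises. A sequent $\Gamma\vdash\alpha$ is an axiom when $\bot\in\Gamma$ or $\alpha$ is an atom in $\Gamma$.

With equality, the sequent is also an axiom when $\alpha$ is an atom that follows from the atoms of $\Gamma$ by the laws of equality. This is decidable in polynomial time [12]. The calculus is complete, because the equality rules of [22, §4.7] only add atomic consequences to the antecedent.

Weakening and substitution do not increase the height of a derivation. We take all eigenvariables to be distinct. In a derivation of a closed sequent we may assume that no foreign symbols occur, and that each free variable of a sequent is the eigenvariable of an inference below it. Anything else can be replaced by a constant.

Unprovability is shown by Kripke models. Equality is interpreted in them as a congruence that grows along the order.

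Fix a nullary predicate $r$ and define
$$\langle\Lambda\rangle=(\Lambda\to r)\to r .$$
When the goal is $r$ and $\langle\Lambda\rangle$ is provable, we may add $\Lambda$ to the assumptions. In a Kripke model, $\langle\Lambda\rangle$ holds wherever $r$ holds and wherever all members of $\Lambda$ hold.

### 2.1. Quantifier patterns

A formula stands in a positive position in itself, and passing to the left side of an implication reverses the polarity. A sequent $\Gamma\vdash\alpha$ is read as $\Gamma\to\alpha$.

A quantifier occurrence is *positive* ($\oplus$) if it is $\forall$ in a positive position or $\exists$ in a negative one. Otherwise it is *negative* ($\ominus$). A disjunction is *negative* if it stands in a negative position. Thus positive quantifiers are decomposed by the eigenvariable rules, negative quantifiers by $\forall$L and $\exists$R, and negative disjunctions by $\vee$L.

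A *pattern* is a nonempty set $W\subseteq\{\oplus,\ominus\}^*$ closed under deleting letters. A formula *has pattern* $W$ if the signs of every chain of nested quantifiers, read from the outside, form a word in $W$. The least pattern containing $w_1,\dots,w_k$ is written $[w_1,\dots,w_k]$. For example, the formula
$$\forall x\,\big(\forall y\,(R(x,y)\to P(y))\to P(x)\big)\to P(c)$$
has pattern $[\ominus\oplus]$. The classes $\Pi_1$, $\Sigma_1$ and $\Delta_2$ are given by $\oplus^*$, $\ominus^*$ and $\oplus^*\cup\ominus^*$. We put
$$\mathcal A=\oplus^*\cup\ominus\oplus^*,\qquad \mathcal B=\oplus^*\cup\{\ominus\}.$$

To *relativize* a quantifier to $\gamma$ is to replace $\forall y\,\beta$ by $\forall y(\gamma\to\beta)$, or $\exists y\,\beta$ by $\exists y(\gamma\wedge\beta)$.

**Lemma 2.1.** *Given $\varphi$ of pattern $\mathcal A$, one can compute in polynomial time an equiprovable closed sequent $\forall x\,\theta\vdash\varphi'$ whose only negative quantifier is the displayed one. No function symbols, equations or negative disjunctions are introduced. If $\varphi$ has pattern $\mathcal B$, then $\theta$ is quantifier-free.*

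*Proof.* A negative quantifier of $\varphi$ is in the scope of no other quantifier, so the subformula that it begins is closed. Replace each such subformula by a new nullary predicate $q$, obtaining $\varphi'$. Let $\theta$ be the conjunction of the formulas $q\to\psi$, for each replaced $\forall x\,\psi$, and $\psi\to q$, for each replaced $\exists x\,\psi$. By monotonicity, $\forall x\,\theta\vdash\varphi\to\varphi'$. Conversely, substituting the subformulas back turns $\varphi'$ into $\varphi$ and makes $\forall x\,\theta$ provable. Each $\psi$ keeps its polarity. ∎

## 3. Machines and programs

### 3.1. Counter machines

A configuration of a two-counter machine is a triple $(q,k,l)$ of a state and two natural numbers. A rule for the first counter is an increment, a decrement or a zero test:
$$(q,k,l)\mapsto(q',k+1,l),\qquad (q,k+1,l)\mapsto(q',k,l),\qquad (q,0,l)\mapsto(q',0,l).$$
Rules for the second counter are symmetric. The machine *halts on $n$* if the state $q_f$ is reachable from $(q_0,n,0)$. We fix a deterministic machine $M$ for which this property of $n$ is undecidable [10].

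### 3.2. Formula programs

A *formula program* has finitely many states, including $q_0$ and $q_f$, and registers $R_1,\dots,R_k$ that hold propositional formulas. Their initial contents $\iota_1,\dots,\iota_k$ are part of the program.

An instruction is a tuple $(q,\tau,\beta_1,\dots,\beta_k,q')$, where $\tau$ and the $\beta_i$ are propositional formulas in which register names may occur as atoms. It is *enabled* in state $q$ if the test $\tau$, with the current contents substituted for the registers, is intuitionistically provable. It then performs the simultaneous assignment $R_i:=\beta_i$ and moves to $q'$.

We only use programs in which at most one instruction is enabled at each point of the run. A program *halts* if its run from $q_0$ reaches $q_f$.

**Lemma 3.1.** *Halting is undecidable for formula programs over $\to,\vee$, even if only the initial contents vary and they use two fixed atoms.*

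*Proof.* Let
$$\rho_0=a,\qquad \rho_1=a\vee b,\qquad \rho_{i+2}=\rho_{i+1}\vee(\rho_{i+1}\to\rho_i).$$
We claim that $\rho_i\to\rho_j$ is provable if and only if $i\le j$. The "if" part is clear.

For the converse take the Rieger–Nishimura ladder. Its worlds are the natural numbers, and $j$ is accessible from $i$ when $j=i$ or $j\le i-2$. Let $a$ hold nowhere and $b$ only at $0$. By induction, $\rho_i$ holds exactly at $0,\dots,i-1$. Indeed, $\rho_{i+1}\to\rho_i$ then holds exactly at the worlds from which $i$ is not accessible, namely $0,\dots,i-1$ and $i+1$. The claim follows.

To simulate $M$, use four pairs of registers $(X_h,Y_h)$ holding $(\rho_{i_h},\rho_{i_h+1})$. The counters are $i_1-i_2$ and $i_3-i_4$. Initially $i_1=n$ and the other indices are zero. The assignment
$$X_h,\,Y_h:=Y_h,\ Y_h\vee(Y_h\to X_h)$$
adds one to $i_h$, which implements both increments and decrements. The first counter is zero exactly when the test $X_1\to X_2$ succeeds, and positive exactly when $Y_2\to X_1$ does. The second counter is treated likewise. ∎

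The class Tower consists of the problems solvable in time bounded by a tower of exponentials of elementary height. Hardness refers to elementary reductions [17]. Let $N_0=1$ and $N_{k+1}=2^{N_k}$. The following problem is Tower-complete (cf. [17]): given a deterministic machine with any number of counters, and $k$ in unary, does it halt from zero counters while keeping all of them below $N_k$?

**Lemma 3.2.** *Halting is Tower-hard for formula programs over $\to,\wedge$.*

*Proof.* For $m<N_k$ we define a numeral $\nu_k(m)$. Writing $m_i$ for the $i$-th bit of $m$, put
$$\nu_0(0)=\top,\qquad \nu_{k+1}(m)=\bigwedge_{i<N_k}\big(\nu_k(i)\to p_{k,m_i}\big),$$
where $p_{k,0},p_{k,1}$ are new atoms. We claim:

- (a$_k$) $\nu_k(m)\vdash\nu_k(m')$ only if $m=m'$;
- (b$_k$) $\nu_{k+1}(m)\vdash\nu_k(i)\to p_{k,b}$ if and only if $m_i=b$.

Clearly (a$_0$) holds, and (b$_k$) implies (a$_{k+1}$). Assume (a$_k$), and suppose that the sequent in (b$_k$) is provable although $m_i\ne b$. Substitute $\top$ for $p_{k,1-b}$ and $\delta=\bigvee_{j\neq i}\nu_k(j)$ for $p_{k,b}$. The antecedent becomes provable, so $\nu_k(i)\vdash\delta$. The formula $\nu_k(i)$ is consistent and has no disjunction. By Harrop's disjunction property [22, §4.2], it proves a disjunct of $\delta$, contrary to (a$_k$).

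By induction on $k$ we construct routines that reset, increment and decrement a register $X$ holding a numeral of level $k$. An operation that would leave the range reports failure and does not change $X$. At level $0$ the reset is $X:=\top$, and the other two operations always fail.

At level $k+1$ we set $Y:=\top$ and let a register $J$ run through the numerals of level $k$, using the routines already constructed. In each round the tests $X\to J\to p_{k,b}$ read one bit of $X$. We compute the new bit $b'$, keeping the carry in the state, and execute $Y:=Y\wedge(J\to p_{k,b'})$. At the end we report failure if a carry remains, and otherwise copy $Y$ to $X$. A reset writes zeros without reading. Every level has its own registers $J,Y$.

The routines have size $2^{O(k)}$. They simulate counters bounded by $N_k$, with a failed decrement serving as a zero test. ∎

## 4. Undecidability for six classes

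### 4.1. Negative quantifiers in the second position

We use unary predicates $N,A_0,A_1,B_0,B_1$, and a nullary predicate for each state of $M$. Define
$$[q]_{ij}(x,y)=A_i(x)\to B_j(y)\to q .$$
This is intended to say that $(q,x+i,y+j)$ is reachable from $(q_0,n,0)$. The atom $N(x)$ says that $x$ has been given a numerical value. That $y$ is the successor of $x$ is expressed by the list
$$L(x,y)=\ A_1(x)\leftrightarrow A_0(y),\ \ B_1(x)\leftrightarrow B_0(y).$$

For each rule of $M$, the set $\Gamma_M$ contains a formula
$$\forall y\forall x\,\big(N(x)\to N(y)\to\alpha\to\langle\beta\rangle\big).$$
For rules on the first counter, $\alpha$ and $\beta$ are as follows. Rules on the second counter are symmetric.

| Rule | $\alpha$ | $\beta$ |
|---|---|---|
| increment | $[q]_{00}(x,y)$ | $[q']_{10}(x,y)$ |
| decrement | $[q]_{10}(x,y)$ | $[q']_{00}(x,y)$ |
| zero test | $[q]_{00}(c_0,y)$ | $[q']_{00}(c_0,y)$ |

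In addition, $\Gamma_M$ contains $\forall y\forall x\,(N(x)\to N(y)\to[q_f]_{00}(x,y)\to r)$.

For $m\ge n$, let $\mathrm{Ch}(t_0,\dots,t_m)$ consist of all $N(t_i)$, all $L(t_i,t_{i+1})$, and $[q_0]_{00}(t_n,t_0)$.

**Lemma 4.1.** *If $M$ halts on $n$, then for some $m\geq n$ we have $\Gamma_M,\mathrm{Ch}(t_0,\dots,t_m)\vdash r$ for all terms with $t_0=c_0$.*

*Proof.* Let $m$ bound the counters in the run. For each successive configuration $(q,k,l)$, the formula for the rule just applied lets us add the assumption $[q]_{00}(t_k,t_l)$. Here we use that $L(t_k,t_{k+1})$ makes $[q]_{10}(t_k,t_l)$ equivalent to $[q]_{00}(t_{k+1},t_l)$, and symmetrically for the second counter. The final configuration yields $r$. ∎

There are three ways to supply such a chain. The set $\Gamma_a$ consists of $\Gamma_M$, $\mathrm{Ch}(c_0,\dots,c_n)$ and
$$\forall y\forall x\,\big(N(x)\to(N(y)\to L(x,y)\to r)\to N(y)\big),\tag{1}$$
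$$(\forall y\,N(y))\to r.\tag{2}$$

Let $\Psi(y)$ be the list obtained from $\Gamma_M$ and (1) by dropping the outer $\forall y$. The set $\Gamma_b$ consists of $\mathrm{Ch}(c_0,\dots,c_n)$, the lists $\Psi(c_0),\dots,\Psi(c_n)$, and
$$\big(\forall y\,(\Psi(y)\to N(y))\big)\to r.\tag{3}$$

The set $\Gamma_c$ consists of $\Gamma_M$, $\forall x\,N(x)$, the universal closures of the members of $L(x,fx)$, and $[q_0]_{00}(f^nc_0,c_0)$.

**Lemma 4.2.** *Each of $\Gamma_a,\Gamma_b,\Gamma_c$ proves $r$ if and only if $M$ halts on $n$.*

*Proof.* Suppose that $M$ halts. For $\Gamma_c$ apply Lemma 4.1 to $t_i=f^ic_0$.

For $\Gamma_a$, suppose that $N(t)$ is available and the goal is $r$. By (2) it suffices to prove $N(y)$ for a fresh $y$. By (1) it then suffices to prove $r$ from the additional assumptions $N(y)$ and $L(t,y)$. So the chain $c_0,\dots,c_n$ can be prolonged until Lemma 4.1 applies.

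For $\Gamma_b$ use (3) instead of (2). This provides $\Psi(y)$ for each new $y$, so all instances needed in the same proof are available.

Now suppose that $M$ does not halt. We define a model with constant domain $\mathbb N$, in which $c_i$ denotes $i$. The *inner* worlds are the finite partial functions $\sigma$ from $\mathbb N$ to $\mathbb N$ with $\sigma(i)=i$ for $i\le n$, ordered by inclusion. The only atoms true at $\sigma$ are $N(d)$ for $d\in\operatorname{dom}\sigma$.

For each $\sigma$ and each unreachable configuration $(q,k,l)$, add a maximal world above $\sigma$. The atoms true there are:

- $r$, all $N(d)$, and all states other than $q$;
- $A_i(d)$ when $\sigma(d)+i=k$;
- $B_j(d)$ when $\sigma(d)+j=l$.

Let $d,e\in\operatorname{dom}\sigma$. Then $\sigma$ forces $[q]_{ij}(d,e)$ if and only if $(q,\sigma(d)+i,\sigma(e)+j)$ is reachable. Also, $\sigma$ forces $L(d,e)$ if $\sigma(e)=\sigma(d)+1$. Since $r$ holds at the maximal worlds, $\Gamma_M$ and $\mathrm{Ch}(c_0,\dots,c_n)$ hold everywhere.

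Formula (2) holds because no inner world forces $\forall y\,N(y)$. For (1), let $d\in\operatorname{dom}\sigma$ and $e\notin\operatorname{dom}\sigma$. The premise $N(e)\to L(d,e)\to r$ fails at $\sigma$, as witnessed by the extension $e\mapsto\sigma(d)+1$.

Thus $\Gamma_a$ holds, while $r$ fails at the root. So does $\Gamma_b$ hold, because $\forall y\,\Psi(y)$ makes (3) equivalent to (2). For $\Gamma_c$, take the identity on $\mathbb N$ as the only inner world and let $f$ be the successor. ∎

### 4.2. One negative quantifier with equality

Here the prover chooses a width $m$ and stores the counters $(k,l)$, where $k<m$, at the term $f^{k+ml}c$. Changing $l$ requires a shift by $m$. We obtain it by copying to a second chain $d,fd,\dots$ and back, under two different hypothetical equations.

We use constants $c,d,e$, a nullary predicate $s$, and unary predicates $C,D,F,Z,S$. The states of $M$ are now unary predicates as well. For each $X$ which is $Z$, $S$ or a state, there are four further unary predicates $X',X'',X^\uparrow,X^\downarrow$. Write $\Lambda\Rightarrow\beta$ for $\forall x(\Lambda\to\langle\beta\rangle)$. The set $\Gamma_d$ consists of the following formulas.

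*Chains and width:*
$$C(c),\quad D(d),\quad\forall x(C(x)\to C(fx)),\quad\forall x(D(x)\to D(fx)),$$
$$\forall x\,\big(C(x)\to(f^{n+1}x=e\to r)\to s\big).\tag{4}$$

*Shifts, for each $X$:*
$$\begin{aligned}D(x),\,(d=c\to X(x))&\Rightarrow X'(x), & C(x),\,(d=e\to X'(x))&\Rightarrow X^\uparrow(x),\\ D(x),\,(d=e\to X(x))&\Rightarrow X''(x), & C(x),\,(d=c\to X''(x))&\Rightarrow X^\downarrow(x).\end{aligned}$$

*Tests:*
$$fx=e\Rightarrow F(x),\qquad F(fx)\Rightarrow F(x),\qquad \langle Z(c)\rangle,$$
$$Z^\uparrow(x)\Rightarrow Z(x),\qquad F(fx)\Rightarrow S(fx),\qquad S^\uparrow(x)\Rightarrow S(x).$$

*The machine:* the formulas $\langle q_0(f^nc)\rangle$ and $\forall x(q_f(x)\to r)$, and one formula for each rule leading from a state $p$ to a state $q$:

| Rule | First counter | Second counter |
|---|---|---|
| increment | $p(x),S(fx)\Rightarrow q(fx)$ | $p^\uparrow(x)\Rightarrow q(x)$ |
| decrement | $p(fx),S(fx)\Rightarrow q(x)$ | $p^\downarrow(x)\Rightarrow q(x)$ |
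| zero test | $p(x),Z(x)\Rightarrow q(x)$ | $p(x),F(x)\Rightarrow q(x)$ |

**Lemma 4.3.** *We have $\Gamma_d\vdash s$ if and only if $M$ halts on $n$.*

*Proof.* Suppose that $M$ halts, and let $m$ exceed all values of the first counter in the run. By (4), it suffices to prove $r$ from the additional assumption $f^mc=e$.

From $X(f^ic)$ we derive $d=c\to X(f^id)$, so we may add $X'(f^id)$. This gives $d=e\to X'(f^{i+m}c)$, so we may add $X^\uparrow(f^{i+m}c)$. Symmetrically, from $X(f^{i+m}c)$ we obtain $X^\downarrow(f^ic)$.

Consequently we may add $F(f^ic)$ for $i<m$, $Z(f^ic)$ when $m$ divides $i$, and $S(f^ic)$ when it does not. Following the run, we add $q(f^{k+ml}c)$ for each configuration $(q,k,l)$. The last one yields $r$.

Suppose now that $M$ does not halt. The domain of our model is the set of closed terms. At the root, equality is the identity, and the only other true atoms are $C(f^ic)$ and $D(f^id)$.

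Above the root there is a world $w_m$ for each $m>n$. Its equality is the congruence generated by $e=f^mc$, so the terms $f^ic$ and $f^id$ represent its classes uniquely. At $w_m$ the atom $s$ is true, $r$ is false, and $C,D$ hold on the two chains. The following predicates hold only on the first chain, at $f^ic$ for the indicated $i$:

- $F$ for $i<m$, $Z$ for the multiples of $m$, and $S$ for the non-multiples;
- a state $q$ for $i=k+ml$, where $k<m$ and $(q,k,l)$ is reachable;
- $X^\uparrow$ when $i\ge m$ and $X$ holds for $i-m$;
- $X^\downarrow$ when $X$ holds for $i+m$.

The predicates $X',X''$ hold only on the second chain. There $X'(f^id)$ agrees with $X(f^ic)$, and $X''(f^id)$ with $X(f^{i+m}c)$.

Above $w_m$ there are two maximal worlds, in which $r$ is true. One extends the congruence by $d=c$ and the other by $d=e$. In both, the predicates are the closures of those at $w_m$ under the larger congruence.

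Since $m>0$, each of the two equations holds in exactly one world above $w_m$. Hence $w_m$ forces $d=c\to X(f^id)$ exactly when it forces $X(f^ic)$. The other three hypothetical premises are evaluated in the same way. It follows that for each formula $\Lambda\Rightarrow\beta$, an instance of $\Lambda$ true at $w_m$ makes the instance of $\beta$ true there.

If an instance of $\Lambda$ is true at the root, then $\beta$ holds at every $w_m$, and so $\langle\beta\rangle$ holds at the root. This also covers $\langle Z(c)\rangle$ and $\langle q_0(f^nc)\rangle$. Formula (4) holds, because its second premise for $x=f^ic$ is refuted by $w_{i+n+1}$. The chain axioms clearly hold, and $q_f$ is empty. So the root forces $\Gamma_d$ but not $s$. ∎

### 4.3. Encoding formula programs

Let $P$ be a formula program. We treat its states and registers as unary predicates. For a formula $\beta$ of an instruction, $\beta(x)$ is obtained by replacing each $R_i$ by $R_i(x)$. With an instruction $(q,\tau,\beta_1,\dots,\beta_k,q')$ associate the list
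$$\mathrm{Next}(x,y)=\ q'(y),\ R_1(y)\leftrightarrow\beta_1(x),\ \dots,\ R_k(y)\leftrightarrow\beta_k(x).$$

The set $\Gamma_P$ consists of $q_0(c)$, all $R_i(c)\leftrightarrow\iota_i$, the formula $\forall x(q_f(x)\to r)$, and for each instruction
$$\forall x\,\Big(q(x)\to\tau(x)\to\big(\forall y\,(\mathrm{Next}(x,y)\to r)\big)\to r\Big).$$
In the variant $\Gamma_P^f$ the last formula is replaced by
$$\forall x\,\big(q(x)\to\tau(x)\to\langle\mathrm{Next}(x,fx)\rangle\big).$$

**Lemma 4.4.** *Each of $\Gamma_P$ and $\Gamma_P^f$ proves $r$ if and only if $P$ halts.*

*Proof.* Say that a term $t$ *represents* the configuration with state $q$ and contents $\gamma_i$ if the current assumptions prove $q(t)$ and all $R_i(t)\leftrightarrow\gamma_i$. The constant $c$ represents the initial configuration.

If $t$ represents a configuration and an instruction is enabled, then $\tau(t)$ is provable, by replacement of equivalents. We may therefore add $\mathrm{Next}(t,t')$, where $t'$ is a fresh variable or $ft$. The term $t'$ represents the next configuration. So a halting run yields $r$.

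Suppose that $P$ does not halt. Take a propositional Kripke model, over the atoms of $P$, in which every unprovable formula fails somewhere. Make $r$ true throughout it. Add a new root at which $r$ and the atoms of $P$ are false.

The constant domain consists of the moments of the run, with $c$ the first moment and $f$ the successor. If the run is finite, its last moment is its own successor. Let $q(t)$ hold everywhere if $q$ is the state at moment $t$, and nowhere otherwise. Let $R_i(t)$ hold at exactly the worlds that force the content of $R_i$ at moment $t$.

If $q(t)$ and $\tau(t)$ hold at the root, the test holds in the whole model, and so it is provable. The instruction is then the one executed at moment $t$, whence $\mathrm{Next}(t,ft)$ holds at the root. It follows that the root forces both sets of assumptions. ∎

**Theorem 4.5.** *Provability is undecidable in each of the following classes, over a fixed finite set of monadic predicates. Only $\forall,\to$ and the listed features are used.*

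- *(a) Pattern $[\oplus,\ominus\ominus]$.*
- *(b) Pattern $[\oplus\ominus]$.*
- *(c) Pattern $[\ominus\ominus]$, with one unary function symbol.*
- *(d) Pattern $[\ominus]$, with one unary function symbol and equality.*
- *(e) Pattern $[\ominus\oplus]$, with disjunction.*
- *(f) Pattern $[\ominus]$, with one unary function symbol and disjunction.*

*Proof.* Lemma 4.2 gives (a)–(c), and Lemma 4.3 gives (d). Lemmas 3.1 and 4.4 give (e) and (f). ∎

## 5. Decidable classes with disjunction

The next argument is the loop check of Mints [11], in a form close to that of Dowek and Jiang [5]. We include it because we need equality and a time bound.

**Theorem 5.1.** *Provability for pattern $\oplus^*$ is decidable, with all connectives, function symbols and equality. For formulas of size $n$ and quantifier depth $d$, the time is bounded by a tower of $O(d+1)$ exponentials with $n$ on top.*

*Proof.* Consider a derivation of $\vdash\varphi$. Every eigenvariable comes from a quantifier occurrence of $\varphi$. Its *parent* is the eigenvariable substituted for the nearest enclosing quantifier, or a special root if there is none. The eigenvariables introduced below a given sequent thus form a tree of depth at most $d$.

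Each formula of the sequent is determined by a subformula occurrence of $\varphi$ and a node. The variables of the enclosing quantifiers are replaced by the eigenvariables on the path to that node. Label each node with its quantifier occurrence and with the set of subformula occurrences assumed at it. Add the occurrence of the goal to the label of its node.

The *type* of a node is its label together with the set of types of its children. There are $2^{O(n)}$ labels, so the number $K$ of possible root types is bounded by a tower of height $O(d+1)$.

Suppose that two sequents have the same root type. Going down from the root, we can map the first tree into the second, preserving parents and labels. This is a substitution which sends assumptions to assumptions and the goal to the goal. There is also such a map in the opposite direction. Hence the two sequents have the same minimal height of derivation.

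If all subderivations of a derivation have minimal height, no root type can therefore repeat on a branch. So a provable $\varphi$ has a derivation of height at most $K$. No terms have to be guessed, and axioms are recognizable in polynomial time. Exhaustive search takes time elementary in $K$ and $n$. ∎

**Corollary 5.2.** *Without function symbols, provability for pattern $\mathcal B$ is decidable, with all connectives and equality.*

*Proof.* Lemma 2.1 gives a sequent $\forall x\,\theta\vdash\varphi'$ with quantifier-free $\theta$. Let $\varphi''$ be obtained by relativizing each quantifier of $\varphi'$, binding $y$, to $\theta(y)$. Let $K$ be the set of constants.

If $\theta(K)\vdash\varphi''$, then clearly $\forall x\,\theta\vdash\varphi'$. Conversely, a derivation of the latter instantiates $x$ only by constants and by eigenvariables already introduced. In the relativized sequent all these instances of $\theta$ are available, so the derivation can be repeated. Apply Theorem 5.1. ∎

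**Theorem 5.3.** *Without function symbols, provability for pattern $\ominus^*$ is EXPSPACE-complete, with all connectives and equality. Hardness holds for monadic formulas over $\forall,\to,\vee$ without equality.*

*Proof.* There are no eigenvariables, so the only terms in a derivation are constants. Expand the quantifiers into conjunctions and disjunctions over the constants, and assume all ground instances of the equality axioms. The result is an equiprovable propositional formula of exponential size. Propositional provability is in PSPACE, which gives the upper bound.

By [19, §5], the problem is EXPSPACE-hard over $\forall,\to$ with predicates of arbitrary arity. In such a formula $\varphi$, replace each atom $P(x_1,\dots,x_k)$ by
$$t\vee\big(t\to p_P\vee A_1(x_1)\vee\dots\vee A_k(x_k)\big),$$
where $t$ and the $p_P$ are new nullary predicates and the $A_i$ are new unary ones. This substitution preserves provability.

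Conversely, take a countermodel of $\varphi$, and let the new predicates be false throughout it. For each world $w$ and each atom $P(d_1,\dots,d_k)$ false at $w$, add a maximal world above $w$ with the same domain. There $t$ is true, $p_Q$ is true exactly for $Q\ne P$, and $A_i(d)$ is true exactly when $i\le k$ and $d\ne d_i$.

At a new world all translated atoms are true, and hence so are all translated formulas. At an old world a translated atom holds exactly when the original atom does. By induction the same is true of all formulas over $\forall,\to$. So the translation of $\varphi$ is refuted. ∎

## 6. Tower-completeness for the Ackermann pattern

Let $\varphi$ have pattern $\mathcal A$ and no negative disjunction. Apply Lemma 2.1 and put $\Theta=\theta\wedge(\varphi'\to g)$, with $g$ a new nullary predicate. Then $\varphi$ is provable if and only if
$$\forall x\,\Theta\vdash g .$$
Until Section 6.4 we allow function symbols but no equality.

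### 6.1. Interpolation

A sequent is *tame* if it has no equality, no negative quantifier and no negative disjunction. An occurrence of an atom is *free* if it contains no bound variable. A *simple* formula is one built from atoms and $\bot$ by $\to$ and $\wedge$.

**Theorem 6.1** (Diego [4], Urquhart [23]). *Up to equivalence there are finitely many simple formulas over $k$ atoms. Their number is bounded by a tower of exponentials of height $O(k)$.*

The bound reflects the fact that inequivalent simple formulas are separated in tree models of depth at most $k+1$.

**Lemma 6.2.** *Let $\Gamma_1,\Gamma_2\vdash\alpha$ be tame and provable. Then $\Gamma_1\vdash\psi$ and $\psi,\Gamma_2\vdash\alpha$ for some simple $\psi$ whose atoms occur free both in $\Gamma_1$ and in $\Gamma_2,\alpha$.*

*Proof.* We use induction on the derivation, for all divisions of the antecedent. For an axiom take $\bot$ if $\bot\in\Gamma_1$. Otherwise take $\top$ if $\Gamma_2\vdash\alpha$ is an axiom, and the atom $\alpha$ in the remaining case.

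For a right rule, or a left rule acting in $\Gamma_2$, take the conjunction of the interpolants of the premises. For $\wedge$L or $\exists$L acting in $\Gamma_1$, keep the interpolant of the premise.

For $\to$L acting on $\beta\to\gamma\in\Gamma_1$, apply the induction hypothesis to the left premise with the two parts exchanged. We obtain $\psi_1$ with $\Gamma_2\vdash\psi_1$ and $\psi_1,\Gamma_1\vdash\beta$. The right premise gives $\psi_2$ with $\Gamma_1,\gamma\vdash\psi_2$ and $\psi_2,\Gamma_2\vdash\alpha$. Take $\psi_1\to\psi_2$.

The rules $\vee$L, $\forall$L and $\exists$R do not occur. Only an eigenvariable rule creates new free atoms, and these contain the eigenvariable. That variable occurs in just one part of the sequent, so it does not occur in the interpolant. This verifies both the condition on atoms and the eigenvariable conditions. ∎

### 6.2. Terms and contexts

We work in the finite signature of $\Theta$. Let $G$ consist of the constants and all variable-free subterms of $\Theta$. Members of $G$ are called *small*. All other terms, including variables, are *large*. An atom is *small* if all its arguments are small.

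A *context* is a term or an atom that contains $x$, contains no other variable, and has only small variable-free subterms. We write $C[u]$ for the result of replacing every $x$ by $u$. The *height* of $C$ is the greatest depth of an occurrence of $x$, so the height of $C[D]$ is the sum of the heights of $C$ and $D$. There are finitely many contexts of each height. Every free atom of $\Theta$ is small or a context.

**Lemma 6.3.** *Let $u,v$ be large terms.*

1. *The substitution of $u$ for $x$ is injective on terms and atoms that have only small variable-free subterms and share no variable other than $x$ with $u$.*
2. *If $C[u]=D[v]$ for contexts $C,D$, and $u$ is at least as long as $v$, then $u=E[v]$ and $D=C[E]$ for a context $E$.*
3. *Let $\mathcal S$ be a tame sequent with only small variable-free subterms and no free variable but $x$. If $\mathcal S[u]$ is provable, then so is $\mathcal S$.*

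*Proof.* (1) If two different expressions have the same image, then at some position one has $x$ and the other has a term $w\ne x$ with $w[u]=u$. By length, $x$ does not occur in $w$, so $w=u$. Then $w$ has no variables at all, and so it is small, a contradiction.

(2) Take a position of $x$ in $C$. It cannot lie strictly inside a substituted copy of $v$, because $u$ is not a proper subterm of $v$. So it is a position of $D$, and the subterm $E$ found there satisfies $E[v]=u$. Since $u$ is large, $E$ contains $x$ and is a context. Now $C[E][v]=D[v]$, and (1) gives $C[E]=D$.

(3) In a derivation of $\mathcal S[u]$, every formula has the form $\beta[u]$, where $\beta$ is a subformula of $\mathcal S$ with eigenvariables substituted for bound variables. We may assume that the eigenvariables do not occur in $u$. The same inferences can be applied to the formulas $\beta$, and axioms remain axioms by (1). ∎

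A term or atom $e$ lies *above* a large term $u$, written $u\sqsubseteq e$, if $e=C[u]$ for a context $C$. On large terms this is a partial order. By Lemma 6.3(2), the large terms below any $e$ form a chain. The least term below a large term $t$ is the *root* of $t$. We shall use three consequences of the definitions:

- Nothing lies above two incomparable terms, in particular above two different roots.
- If $u\sqsubseteq e$, then $u$ and $e$ contain the same variables.
- A small atom lies above no large term.

### 6.3. A finite summary of all instances

Let $H$ bound the depth of all positions in the atoms of the formulas $\Theta(G)$. The *interface* $I$ is the finite set of all small atoms and all atomic contexts of height at most $H$. An *$I$-formula* is a simple formula $\chi(x)$ with atoms in $I$. We write $I(u)$ for the result of substituting $u$ for $x$ in $I$.

For an $I$-formula $\chi$, define $\alpha^\chi$ by relativizing every subformula $Qy\,\beta$ of $\alpha$ to $\bigwedge\chi(U_{y,\beta})$. Here $U_{y,\beta}$ consists of $y$ and all subterms of $\beta$ that contain $y$ and no variable bound within $\beta$.

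Up to repeated conjuncts, this operation commutes with substitution, because substituted terms contain no bound variables. The only free atoms it adds are small. In particular, for large $t$ all free atoms of $\Theta^\chi(t)$ belong to $I(t)$. Put
$$\Delta_\chi=\{\Theta^\chi\}\cup\{\chi(D)\mid D\text{ is a term context of height at most }H\}.$$
Note that $\chi\in\Delta_\chi$, by taking $D=x$. Call $\chi$ *saturated* if every $I$-formula provable from $\Delta_\chi$ is provable from $\chi$.

**Lemma 6.4.** *One can compute a saturated $\chi$ such that $\forall x\,\Theta\vdash\forall x\,\chi$.*

*Proof.* By Theorem 6.1 we can compute representatives of all $I$-formulas: close $I\cup\{\bot\}$ under $\to$ and $\wedge$, discarding equivalent formulas.

Let $\chi_0=\top$, and let $\chi_{k+1}$ be the conjunction of the representatives $\psi$ with $\Delta_{\chi_k}\vdash\psi$. These sequents are tame, so Theorem 5.1 decides them. We have $\chi_{k+1}\vdash\chi_k$. Hence $\chi_{k+1}$ is equivalent to $\chi_k$ for some $k$, and this $\chi_k$ is saturated.

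If $\forall x\,\Theta$ proves $\forall x\,\chi_k$, then it proves the universal closure of each member of $\Delta_{\chi_k}$, and therefore $\forall x\,\chi_{k+1}$. The last claim follows by induction. ∎

Fix such a $\chi$. The central lemma says that $\chi(u)$ can replace arbitrarily many instances of $\Theta^\chi$ above $u$.

**Lemma 6.5.** *Let $u$ be large and let $T$ be a finite set of terms above $u$. Let $\Theta^\chi(T),\Gamma\vdash\alpha$ be tame and provable. Assume that every free atom of $\Gamma,\alpha$ lying above $u$ belongs to $I(u)$. Then there is an $I$-formula $\psi$ such that*
$$\chi\vdash\psi\qquad\text{and}\qquad\psi(u),\Gamma\vdash\alpha,$$
*and every atom of $\psi(u)$ occurs free in $\Gamma,\alpha$.*

*Proof.* We use induction on the size of the finite set
$$V=\{v\mid u\sqsubseteq v\sqsubseteq t\text{ for some }t\in T\}.$$
Every free atom of $\Theta^\chi(T)$ is small or above $u$. So Lemma 6.2 gives an interpolant of the form $\psi(u)$, with $\psi$ an $I$-formula. It remains to show that $\chi\vdash\psi$.

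Let $u_1,\dots,u_m$ be the minimal members of $V\setminus\{u\}$, where possibly $m=0$. Write $u_i=D_i[u]$, and let $T_i$ be the set of members of $T$ above $u_i$. Then $T\subseteq\{u\}\cup T_1\cup\dots\cup T_m$, and so
$$\Theta^\chi(u),\ \Theta^\chi(T_1),\ \dots,\ \Theta^\chi(T_m)\vdash\psi(u).$$
We use the induction hypothesis to replace the sets $\Theta^\chi(T_i)$, one after another, by formulas $\psi_i(u_i)$ with $\chi\vdash\psi_i$.

To justify the $i$-th replacement, consider a free atom $C'[u_i]$ in the rest of the current sequent. For $j\ne i$, the free atoms of $\Theta^\chi(T_j)$ and of $\psi_j(u_j)$ are small or above $u_j$, and $u_j$ is incomparable with $u_i$. So our atom occurs in $\Theta^\chi(u)$ or in $\psi(u)$, and it equals $C[u]$ for a context $C\in I$. By Lemma 6.3(1), $C=C'[D_i]$. Hence both $C'$ and $D_i$ have height at most $H$. In particular the atom is in $I(u_i)$, and the induction hypothesis applies.

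If $D_i$ has height at most $H$, then $\psi_i(u_i)$ follows from $\chi(D_i[u])$. Otherwise no atom $C'[u_i]$ occurs in the rest of the sequent. Then $\psi_i$ has only small atoms, so it does not contain $x$, and it follows from $\chi(u)$.

In both cases $\psi_i(u_i)$ follows from $\Delta_\chi[u]$. We conclude that $\Delta_\chi[u]\vdash\psi(u)$. Lemma 6.3(3) gives $\Delta_\chi\vdash\psi$, and saturation gives $\chi\vdash\psi$. ∎

**Lemma 6.6.** *Let $T$ be a finite set of large terms and $U$ a nonempty finite set of terms. Let $\Theta^\chi(T),\Gamma\vdash\alpha$ be tame and provable. Assume that whenever a free atom of $\Gamma,\alpha$ lies above the root $u$ of a member of $T$, that atom is in $I(u)$ and $u\in U$. Then $\chi(U),\Gamma\vdash\alpha$.*

*Proof.* Group the members of $T$ by their roots, and apply Lemma 6.5 to each group in turn. The groups and their replacements do not interfere, because no atom lies above two different roots. If $u\in U$, the replacement $\psi(u)$ follows from $\chi(u)$. Otherwise it has only small atoms, and it follows from $\chi(t)$ for any $t\in U$. ∎

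Let $U_0$ consist of $G$ and all variable-free subterms of the formulas $\Theta(G)$.

**Lemma 6.7.** *We have $\forall x\,\Theta\vdash g$ if and only if the tame sequent $\Theta^\chi(G),\chi(U_0)\vdash g$ is provable.*

*Proof.* By Lemma 6.4, the formula $\forall x\,\Theta$ proves all assumptions of the second sequent. This gives the "if" part.

For the converse, fix a derivation of $\forall x\,\Theta\vdash g$. We claim that for each of its sequents $\forall x\,\Theta,\Gamma\vdash\alpha$ there is a finite set $T$ of terms such that
$$\Theta^\chi(T),\ \Gamma^\chi\vdash\alpha^\chi .$$
We argue by induction from the axioms, where $T$ is empty. For a propositional rule take the union of the sets obtained for the premises. An inference $\forall$L must act on $\forall x\,\Theta$, and we add its term to $T$. There is no $\exists$R.

Consider $\forall$R or $\exists$L, acting on $Qy\,\beta$ with eigenvariable $y$. Let $T$ be the set obtained for the premise, and let $T_y$ be the set of its members containing $y$. We apply Lemma 6.6 to $T_y$ and $U=U_{y,\beta}$.

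To check its assumption, let $u$ be the root of a member of $T_y$, and let $C[u]$ be a free atom in the rest of the translated premise. Then $u$ contains $y$. Outside $\Theta^\chi(T_y)$ this variable occurs only in $\beta^\chi$, so $C[u]$ is a free atom of $\beta$, and $u\in U_{y,\beta}$. Moreover, $\beta$ arises from a subformula of $\Theta$ by substituting terms without $y$ for the other variables. So $y$ occurs in its atoms only at depth at most $H$. Every copy of $u$ contains $y$, whence $C$ has height at most $H$, as required.

Lemma 6.6 thus replaces $\Theta^\chi(T_y)$ by $\chi(U_{y,\beta})$. These are exactly the assumptions supplied by the relativized quantifier. As $y$ does not occur in $\Theta^\chi(T\setminus T_y)$, we can introduce that quantifier. This proves the claim for the conclusion, with the set $T\setminus T_y$.

For the last sequent we obtain $\Theta^\chi(T)\vdash g$. After substituting a constant for all variables, we may assume that $T$ is variable-free. Then $\Theta^\chi(T\setminus G),\Theta^\chi(G)\vdash g$. If a free atom of $\Theta^\chi(G)$ lies above a large term $u$, then it is a free atom of $\Theta(G)$. Hence $u\in U_0$, and the atom is in $I(u)$ by the choice of $H$. One more application of Lemma 6.6 completes the proof. ∎

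### 6.4. Equality

Now suppose that $\Theta$ has equality but no function symbols. For a finite set $B$ of variables and constants, let $\mathrm{Eq}(B)$ be the conjunction of all formulas
$$s=s\qquad\text{and}\qquad s=t\to a\to a' .$$
Here $s,t\in B$, the atom $a$ has arguments in $B$ and may be an equation, and $a'$ results from $a$ by replacing one occurrence of $s$ by $t$.

Let $K$ be the set of constants. Relativize each quantifier $Qy$ of $\Theta$ to $\mathrm{Eq}(B)$, where $B$ consists of $K$, $x$, $y$ and the variables of the enclosing quantifiers. Add the conjunct $\mathrm{Eq}(K)$ and call the result $\Theta'$.

**Lemma 6.8.** *The sequent $\forall x\,\Theta\vdash g$ is provable with equality if and only if $\forall x\,\Theta'\vdash g$ is provable with $=$ treated as an ordinary predicate.*

*Proof.* The "if" part is clear. For the converse, fix a derivation with equality. With each eigenvariable $y$ associate a *bag* $B_y$. It is the set $B$ of its quantifier, instantiated by the values that $x$ and the enclosing variables have received. We also count $K$ as a bag.

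Every free atom in the derivation has all its arguments in one bag. Moreover, $B_y\setminus\{y\}$ is contained in an earlier bag. For an inner quantifier it is the bag of the enclosing eigenvariable. For an outermost quantifier it is $K\cup\{t\}$, where the value $t$ of $x$ is a constant or an earlier eigenvariable.

Repeat the derivation with $\Theta'$ in place of $\Theta$. At each sequent, $\mathrm{Eq}(B)$ is available for all bags introduced below it. It remains to derive the equality axioms $\Gamma\vdash a$. Let $\Xi$ be the closure of the atoms of $\Gamma$ under the available Horn formulas $\mathrm{Eq}(B)$. We construct a classical structure with true equality, and a valuation, such that an atom within a bag is true exactly when it belongs to $\Xi$. Then the atoms of $\Gamma$ are true, so $a$ is true, and $a\in\Xi$.

On each bag the equations of $\Xi$ form a congruence for the atoms of $\Xi$. Start with the quotient of $K$, and add the eigenvariables in order. If $(y=z)\in\Xi$ for some $z\in B_y\setminus\{y\}$, give $y$ the value of $z$. Otherwise give it a new element, and let the true tuples involving this element be those prescribed by the atoms of $\Xi$ within $B_y$.

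The structure already agrees with $\Xi$ on $B_y\setminus\{y\}$, including the equations, since this set lies in an earlier bag. By closure under $\mathrm{Eq}(B_y)$, it now agrees with $\Xi$ on $B_y$. Earlier bags are unaffected. ∎

**Theorem 6.9.** *Provability for pattern $\mathcal A$ without negative disjunction is Tower-complete in each of two languages: with function symbols and no equality, and with equality and no function symbols. Hardness holds for monadic formulas over $\forall,\to$ without equality, both for $[\ominus\oplus]$ without function symbols and for $[\ominus]$ with one unary function symbol.*

*Proof.* In the first language, decidability follows from Lemmas 6.4 and 6.7 and Theorem 5.1. Lemma 6.8 reduces the second language to the first in exponential time.

The size of $I$ is elementary in that of $\Theta$. By Theorem 6.1, the number $k$ of inequivalent $I$-formulas is bounded by a tower of elementary height. The representatives are computed in time elementary in $k$. We then use Theorem 5.1 at most $k^2+1$ times, on sequents whose size is elementary in $k$ and the size of $\Theta$. Their quantifier depth is at most that of $\Theta$. So the problem is in Tower.

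Hardness follows from Lemmas 3.2 and 4.4. Conjunctions occur there only in quantifier-free assumptions and premises. They can be removed, since every formula over $\to,\wedge$ is equivalent to a conjunction of implicational formulas, computable in elementary time. ∎

## 7. The classification

**Theorem 7.1.** *In each of the languages of the table in Section 1, provability for a pattern $W$ is decidable if and only if $W$ is contained in one of the listed sets.*

*Proof.* The listed classes are decidable by Theorems 5.1, 5.3 and 6.9 and Corollary 5.2. For the converse, closure under deleting letters gives four implications:

- If $W\not\subseteq\ominus^*$, then $\oplus\in W$.
- If $W\not\subseteq\oplus^*$, then $\ominus\in W$.
- If $W\not\subseteq\mathcal A$, then $W$ contains $\ominus\ominus$ or $\oplus\ominus$.
- If $W\not\subseteq\mathcal B$, then $W$ contains $\ominus\ominus$, $\oplus\ominus$ or $\ominus\oplus$.

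Let $W$ be contained in none of the sets of a given cell. We indicate which case of Theorem 4.5 applies. In the first row it is (a) or (b) for the left column, and (a), (b) or (e) for the right one. In the second row it is (b) or (c) for the left column, and (f) for the right one. In the third row it is (d).

Any function symbol $h$ can play the role of $f$. Write $h(t,\dots,t)$ for $ft$, and in the countermodels let $h$ apply $f$ to its first argument. ∎

## 8. Conclusion and future work

We have determined for every quantifier pattern whether intuitionistic provability is decidable. The classes $\Sigma_1$ and $\Pi_1$ behave differently in this picture. The first is maximal: adding positive quantifiers, even unnested ones, destroys decidability. The second extends to $\mathcal B$ in relational languages. Without negative disjunction it extends further, to the Ackermann pattern, where either function symbols or equality may be added, but not both.

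Our reductions use constants and a fixed but unspecified number of monadic predicates. We have not classified the signatures with fewer predicates, or the languages without constants, and further decidable cases may exist there. Another question is which intermediate predicate logics admit a similar classification. The argument of Section 6 rests on interpolation inside a locally finite fragment, which suggests where to look.
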